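# Isotropic scaling limit and classification of phases for a class of gradient fields with nonconvex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gradient fields on $\mathbb Z^d$, $d\ge2$, whose edge weight $\mathrm e^{-V}$ is a mixture of centered Gaussians. Such a potential need not be convex, and several ergodic gradient Gibbs measures of zero tilt may coexist. For compactly supported mixing measures, Biskup and Spohn proved that each of them scales to a Gaussian field governed by some positive definite matrix, and they expected this matrix to be scalar. We prove that it is, and that the resulting scalar stiffness determines the Gibbs measure. Both statements hold for the square integrable phases of every bounded mixture with a finite second moment. They follow from a structure theorem: the phases are tail trivial and totally ordered. For compactly supported mixing measures we also identify the least stiffness with the curvature of the surface tension at zero.

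## 1. Introduction

A gradient field describes an interface by real heights $\phi=(\phi_x)_{x\in\mathbb Z^d}$ with formal law

$$
\frac1Z\exp\Big\{-\sum_{\langle x,y\rangle}V(\phi_y-\phi_x)\Big\}\prod_x d\phi_x. \tag{1.1}
$$

In infinite volume one works with the increments $\eta=\nabla\phi$, whose equilibrium laws are the *gradient Gibbs measures* (GGMs). The mean increment of a translation-invariant GGM is its *tilt*.

For uniformly convex $V$, Funaki and Spohn [11] showed that an ergodic GGM is determined by its tilt. Naddaf and Spencer [16] and Giacomin, Olla and Spohn [12] proved that its scaling limit is Gaussian. At zero tilt, uniqueness forces the measure to have all the lattice symmetries, so the limit is a multiple of the Gaussian free field (GFF). Gaussian limits are also known for nonconvex potentials in perturbative regimes [1, 9, 13].

Uniqueness fails for the potentials

$$
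V(\eta)=-\log\int\varrho(d\kappa)\,\mathrm e^{-\kappa\eta^2/2}. \tag{1.2}
$$

Biskup and Kotecký [4] found two ergodic zero-tilt GGMs in $d=2$ for a suitable $\varrho$ with two atoms. Nevertheless, Biskup and Spohn [5, Theorem 2.4] proved a scaling limit for every ergodic zero-tilt GGM when $\varrho$ is compactly supported in $(0,\infty)$. The limit is Gaussian with covariance $(-\sum q_{ij}\partial_i\partial_j)^{-1}$, for some matrix $(q_{ij})$. Without uniqueness, there is no immediate reason for this matrix to be scalar. The expectation that no lattice symmetry is broken is recorded in [5, Remark 2.5(3)].

Later work has gone in two directions. First, the class of potentials has been enlarged. Building on Brydges and Spencer [6], Ye [18] and Armstrong and Wu [3] treated particular mixtures with noncompact support. Buchholz, Cotar and Schweiger [8] treated even potentials with bounded $V''$ and $V'(\eta)\ge\alpha\eta$ for $\eta\geq0$, where $\alpha>0$. Their limit is again possibly anisotropic. Second, Buchholz [7] found that the variables $\kappa$ in (1.2) satisfy the FKG inequality. For two atoms he deduced uniqueness outside a countable set of weights. These results do not describe the set of phases at a point of coexistence.

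We give such a description here. Every ergodic, square integrable, zero-tilt GGM $\mu$ for (1.2) scales to $q(\mu)^{-1/2}$ times the standard GFF, and the map $\mu\mapsto q(\mu)$ is injective. Thus the scaling limit classifies the measures that the tilt fails to distinguish. The support of $\varrho$ need not be bounded away from zero or infinity.

As in [4, 5], we regard the $\kappa$'s as random conductances. The usual FKG argument produces a largest and a smallest phase, but says little about those in between. Our main step shows that any two phases are comparable. Otherwise, replacing two typical configurations by their maximum and minimum would gain a factor exponential in the volume, which the four functions theorem [2, 15] forbids. The principle that minimizers cannot cross is familiar from Aubry–Mather theory and from Sheffield's cluster swapping for convex potentials [17]. To use it here we first add noise to the conductances. This makes their interaction strictly attractive at every distance.

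Section 2 states the results. Section 3 introduces the conductances and bounds the influence of the boundary. Section 4 orders the phases and derives the scaling limit from two facts of potential theory, which are proved in Section 5. Section 6 discusses what remains open, in particular nonzero tilt.

## 2. Main results

### 2.1. Gradient Gibbs measures

Throughout, $d\ge2$ and $V$ is given by (1.2), where

$$
\varrho\text{ is a probability measure on }(0,\infty)\quad\text{and}\quad\int\kappa^{-3/2}\varrho(d\kappa)<\infty. \tag{2.1}
$$

Up to an additive constant in $V$, this says exactly that $\mathrm e^{-V}$ is bounded and has a finite second moment. The potential is continuous, $V(0)=0$ and $0\le V(\eta)\le C(1+\eta^2)$. Hence for each $a>0$ there is $C_a$ such that

$$
V(\eta)\le a+C_a\eta^2. \tag{2.2}
$$

Let $\mathbb B$ be the set of edges $b=(x,x+\hat e_k)$, and write $\nabla u(b)=u(x+\hat e_k)-u(x)$. Two edges are *adjacent* if they share exactly one vertex. For a box $\Lambda$, let $\mathbb B(\Lambda)$ be the set of edges with *at least one* endpoint in $\Lambda$. Put $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. We write $\tau_x$ for the shifts and $\langle\theta,\eta\rangle=\sum_b\theta_b\eta_b$.

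The values of $\eta=\nabla\phi$ outside $\mathbb B(\Lambda)$ determine $\phi$ on $\Lambda^{\mathrm c}$ up to an irrelevant constant.

**Definition 2.1.** A law $\mu$ of gradients $\eta=\nabla\phi$ is a *GGM* if, for every box $\Lambda$, the conditional density of $(\phi_x)_{x\in\Lambda}$ given these exterior values is proportional to $\exp\{-\sum_{b\in\mathbb B(\Lambda)}V(\eta_b)\}$. A *phase* is a translation-invariant, ergodic GGM with $E_\mu\eta_b=0$ and $E_\mu\eta_b^2<\infty$ for all $b$.

The *extension* $\tilde\mu$ of a GGM $\mu$ is the joint law of $(\eta,\kappa)$ obtained by sampling $\eta$ from $\mu$ and then, independently for each edge, sampling $\kappa_b$ from

$$
\mathrm e^{V(\eta_b)-\kappa\eta_b^2/2}\varrho(d\kappa). \tag{2.3}
$$

We write $\nu_\mu$ for the law of $\kappa$, and $\preceq$ for stochastic domination.

### 2.2. Scaling limit

For $f\in C_0^\infty(\mathbb R^d)$ with $\int f=0$, set

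$$
\phi_\varepsilon(f)=\varepsilon^{1-d/2}\int f(z)\,\phi_{\lfloor z/\varepsilon\rfloor}\,dz .
$$

**Theorem 2.2 (Isotropic limit and classification).** *Assume (2.1). Phases exist, and for every phase $\mu$ there is a number $q(\mu)\in(0,\infty)$ such that, for all $f$ as above,*

$$
\lim_{\varepsilon\downarrow0}E_\mu\,\mathrm e^{\mathrm i\phi_\varepsilon(f)}
=\exp\Big\{-\frac{(f,(-\Delta)^{-1}f)}{2q(\mu)}\Big\}. \tag{2.4}
$$

*If two phases have the same stiffness $q$, then they are equal.*

**Theorem 2.3 (Structure of phases).** *Assume (2.1), and let $\mu,\mu'$ be phases.*

1. *$\mu$ is tail trivial and invariant under all automorphisms of the graph $\mathbb Z^d$.*
2. *$q(\mu)\le q(\mu')$ if and only if $\nu_\mu\preceq\nu_{\mu'}$. In that case $E_{\mu'}\Phi\le E_\mu\Phi$ for every convex $\Phi\ge0$ depending on finitely many $\eta_b$.*

Let $Z_n(t)$ be the partition function in $\Lambda_n$ with boundary values $t\cdot x$. Define the surface tension by

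$$
\sigma_n(t)=-\frac1{|\Lambda_n|}\log\frac{Z_n(t)}{Z_n(0)},\qquad \sigma(t)=\liminf_{n\to\infty}\sigma_n(t).
$$

**Theorem 2.4 (The softest phase).** *Suppose $\varrho$ has compact support in $(0,\infty)$. Then $q$ attains its minimum $q_0$ over the phases, and*

$$
\sigma(t)=\tfrac12q_0|t|^2+o(|t|^2),\qquad t\to0 .
$$

**Remarks 2.5.**

1. For compactly supported $\varrho$, the square integrability in Definition 2.1 is automatic (Lemma 3.6). Also, (2.4) extends to the space $\mathcal H$ of test functions used in [5] (Section 4.3). So Theorem 2.2 contains [5, Theorem 2.4] for $d\ge2$. In $d=1$ the increments are i.i.d.

2. Condition (2.1) covers $V(\eta)=\beta|\eta|^\alpha$ for all $\beta>0$ and $0<\alpha\le2$. The conductances may have infinite mean.

3. Translation symmetry cannot be broken periodically either. Suppose a square integrable GGM is invariant and ergodic under a subgroup of finite index, with zero mean increments along that subgroup. The average of its translates is a phase. This phase is tail trivial, hence extremal among GGMs, and so it equals each translate.

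4. For the two phases of [4], a difference in stiffness was noted in [5, Remark 2.5(6)]. Theorem 2.2 shows that this happens at every coexistence point. For compactly supported $\varrho$, Theorem 2.4 then shows that the relation between covariance and surface tension, known at low temperature from [1], holds in exactly one phase.

## 3. Extended gradient Gibbs measures

### 3.1. Coupling to the conductances

Fix $\kappa\in(0,\infty)^{\mathbb B}$ and a box $\Lambda$. Consider the quadratic form $\sum_b\kappa_b(\nabla u(b))^2$ on functions vanishing outside $\Lambda$, and let $D_\Lambda(\kappa)$ be its determinant. Let $\Pi^\Lambda_\kappa(b,e)$ be the covariance of the gradients of the centered Gaussian field with this inverse covariance. For finitely supported $\theta$,

$$
\langle\theta,\Pi_\kappa^\Lambda\theta\rangle
=\sup_{\operatorname{supp}u\subset\Lambda}\Big\{2\langle\theta,\nabla u\rangle-\sum_b\kappa_b(\nabla u(b))^2\Big\}
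\le\sum_b\frac{\theta_b^2}{\kappa_b}. \tag{3.1}
$$

This increases with $\Lambda$ and decreases with $\kappa$. The limit $\Pi_\kappa$ as $\Lambda\uparrow\mathbb Z^d$ therefore exists, and it satisfies (3.1) with the supremum over all finitely supported $u$.

Matrix differentiation gives

$$
\partial_{\kappa_b}\log D_\Lambda=\Pi^\Lambda_\kappa(b,b),\qquad
\partial_{\kappa_e}\Pi^\Lambda_\kappa(b,b)=-\Pi^\Lambda_\kappa(b,e)^2 . \tag{3.2}
$$

If $\hat\kappa$ differs from $\kappa$ only at $b$, the resolvent identity and the limit $\Lambda\uparrow\mathbb Z^d$ give

$$
\Pi_{\hat\kappa}\theta(e)=\Pi_\kappa\theta(e)-(\hat\kappa_b-\kappa_b)\,\Pi_{\hat\kappa}(e,b)\,\Pi_\kappa\theta(b). \tag{3.3}
$$

**Lemma 3.1.** *Let $b,e$ be adjacent at $x$, with $x+\Lambda_1\subset\Lambda$. If all conductances on $\mathbb B(x+\Lambda_1)$ lie in $I_K:=[1/K,K]$, then $|\Pi^\Lambda_\kappa(b,e)|\ge c(d,K)>0$.*

*Proof.* Let $y,z$ be the other endpoints of $b,e$, and collapse $\Lambda^{\mathrm c}$ to one vertex. The covariance of $\phi_y-\phi_x$ and $\phi_z-\phi_x$ is the expected time spent at $z$ by the walk with jump rates $\kappa$, started at $y$ and killed at $x$. Since $d\ge2$, a path of at most four steps joins $y$ to $z$ in $(x+\Lambda_1)\setminus\{x\}$. The expected time is thus at least $(2dK^2)^{-4}(2dK)^{-1}$. ∎

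Under zero boundary values, the conductances on $\mathbb B(\Lambda)$ have law

$$
\gamma_\Lambda(d\kappa)\propto D_\Lambda(\kappa)^{-1/2}\prod_{b\in\mathbb B(\Lambda)}\varrho(d\kappa_b).
$$

By the matrix-tree theorem and (2.1), this is normalizable. Moreover, $D_\Lambda$ is affine in each $\kappa_b$ with nonnegative coefficients. So the law of $\kappa_b$ given the other conductances is proportional to

$$
(a+a'\kappa)^{-1/2}\varrho(d\kappa)\qquad\text{for some }a,a'\ge0. \tag{3.4}
$$

Let $\varrho_-$ be the probability measure proportional to $\kappa^{-1/2}\varrho(d\kappa)$. Comparing densities shows that (3.4) lies stochastically between $\varrho_-$ and $\varrho$. Revealing the edges one at a time, we get

$$
\varrho_-^{\otimes\mathbb B(\Lambda)}\preceq\gamma_\Lambda\preceq\varrho^{\otimes\mathbb B(\Lambda)} . \tag{3.5}
$$

By (2.1), $C_\varrho:=\int\kappa^{-1}\varrho_-(d\kappa)$ is finite.

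Now let $\mu$ be a GGM, and put

$$
\mathscr F_\Lambda=\sigma\big((\eta_b,\kappa_b):b\notin\mathbb B(\Lambda)\big),\qquad\mathscr T=\bigcap_\Lambda\mathscr F_\Lambda .
$$

Let $h_\Lambda$ minimize $\sum_{b\in\mathbb B(\Lambda)}\kappa_b(\nabla h(b))^2$ among functions equal to $\phi$ outside $\Lambda$, and let $\mathcal E_\Lambda(\kappa,\phi)$ be the minimum. Define the $\mathscr F_\Lambda$-measurable variable

$$
W_\Lambda=-\log\int\mathrm e^{-\mathcal E_\Lambda(\kappa,\phi)/2}\,\gamma_\Lambda(d\kappa)\ge0 .
$$

Gaussian integration shows that under $\tilde\mu$:

- **(G1)** Given $\mathscr F_\Lambda$ and $\kappa$, the field $\eta$ is Gaussian with mean $\nabla h_\Lambda$ and covariance $\Pi^\Lambda_\kappa$.
- **(G2)** Given $\mathscr F_\Lambda$, the conductances on $\mathbb B(\Lambda)$ have density $\mathrm e^{W_\Lambda-\mathcal E_\Lambda/2}\le\mathrm e^{W_\Lambda}$ with respect to $\gamma_\Lambda$.

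Since relative entropy is nonnegative, (G2) implies

$$
E_{\tilde\mu}(\mathcal E_\Lambda\mid\mathscr F_\Lambda)\le2W_\Lambda . \tag{3.6}
$$

If $\mu$ is ergodic, then so is $\tilde\mu$ [5, Lemma 3.2]. Indeed, $\tilde\mu$ is a factor of the product of $\mu$ with an i.i.d. field. From now on we abbreviate the subscript $\Lambda_n$ to $n$.

**Lemma 3.2.** *A translation-invariant GGM satisfying $E\langle\theta,\eta\rangle^2\le C\langle\theta,\theta\rangle$ for all finitely supported $\theta$ is a mixture of phases. Such a GGM exists.*

*Proof.* Invariant events agree almost surely with tail events, so the ergodic components are GGMs. Almost all of them are square integrable. The bound makes the spatial averages of $\eta$ tend to zero in $L^2$, so almost all components have zero tilt.

By (3.1) and (3.5), the measure in $\Lambda_n$ with zero boundary values obeys the bound with $C=C_\varrho$. Average it over the shifts by $x\in\Lambda_n$ and take a subsequential weak limit. The limit is translation invariant and obeys the bound. It is a GGM because $\mathrm e^{-V}$ is positive, continuous, bounded and integrable, which makes the kernels in Definition 2.1 continuous in the boundary values. ∎

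### 3.2. Influence of the boundary

Zero tilt is used through the following estimate.

**Lemma 3.3.** *For every phase, $E_\mu W_n=o(n^d)$.*

*Proof.* Normalize $\phi_0=0$. By the ergodic theorem, $\phi_{n\hat e_k}/n$ converges in $L^2$. A unit shift changes $\phi_{n\hat e_k}-\phi_0$ by a difference of two gradients, so the limit is invariant under all shifts. It therefore equals its mean, which is zero. Summing along a path made of $d$ coordinate segments gives

$$
\|\phi_x\|_{L^2(\mu)}=o(|x|). \tag{3.7}
$$

If $u=\phi$ outside $\Lambda_n$, then $\mathcal E_n\le\sum_{b\in\mathbb B(\Lambda_n)}\kappa_b(\nabla u(b))^2$ for every $\kappa$. The upper bound in (3.5) then yields

$$
W_n\le\sum_{b\in\mathbb B(\Lambda_n)}V(\nabla u(b)).
$$

Take $u=\zeta\phi$, where $0\le\zeta\le1$, $\zeta=0$ on $\Lambda_{(1-\delta)n}$, $\zeta=1$ outside $\Lambda_n$, and $|\nabla\zeta|\le C/(\delta n)$. By (2.2) and (3.7),

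$$
n^{-d}E_\mu W_n\le Ca+C_a\big(C\delta+\delta^{-2}o(1)\big).
$$

Let $n\to\infty$, then $\delta\downarrow0$, then $a\downarrow0$. ∎

**Corollary 3.4.** *Let $\mu$ be a phase. If events $A_n$ depend on the conductances in $\mathbb B(\Lambda_n)$ and $\nu_\mu(A_n)\to1$, then $\gamma_n(A_n)\ge\mathrm e^{-o(n^d)}$. Moreover, $\nu_\mu\preceq\varrho^{\otimes\mathbb B}$ and $E_{\tilde\mu}\kappa_b^{-1}\le C_\varrho$.*

*Proof.* By (G2), for every $\delta>0$,

$$
\nu_\mu(A_n)\le\mu(W_n>\delta n^d)+\mathrm e^{\delta n^d}\gamma_n(A_n).
$$

This and Lemma 3.3 give the first claim. The domination is clear from (2.3).

Suppose $E(\kappa_b^{-1}\wedge L)>a>C_\varrho$ for some $L$ and $a$. Let $A_n$ be the event that the average of $\kappa_e^{-1}\wedge L$ over the edges $e\in\mathbb B(\Lambda_n)$ parallel to $b$ exceeds $a$. Then $\nu_\mu(A_n)\to1$, whereas $\gamma_n(A_n)\le\mathrm e^{-cn^d}$ by (3.5) and Hoeffding's inequality. This contradicts the first claim. ∎

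The next lemma extends [5, Lemma 3.4] to degenerate conductances and adds the conditioning on $\mathscr T$.

**Lemma 3.5.** *Let $\mu$ be a phase. Given $\kappa$ and $\mathscr T$, the field $\eta$ is centered Gaussian with covariance $\Pi_\kappa$. In particular, $\nu_\mu$ determines $\mu$.*

*Proof.* Fix a finitely supported $\theta$. By (3.6) and Lemma 3.3, $E\mathcal E_n=o(n^d)$. Average over the translates of $\operatorname{supp}\theta$ by points of $\Lambda_{n/2}$ and use translation invariance. This gives translates $\Lambda_n'\supset\Lambda_{n/2}$ of $\Lambda_n$ such that

$$
\sum_{b\in\operatorname{supp}\theta}E\,\kappa_b(\nabla h_{\Lambda_n'}(b))^2\to0 .
$$

Thus $\langle\theta,\nabla h_{\Lambda'_n}\rangle\to0$ in probability. By (G1),

$$
E\big(\mathrm e^{\mathrm i\langle\theta,\eta\rangle}\mid\kappa,\mathscr F_{\Lambda_n'}\big)\to\mathrm e^{-\langle\theta,\Pi_\kappa\theta\rangle/2}\quad\text{in }L^1 .
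$$

Conditioning on $\kappa$ and $\mathscr T$ proves the claim. ∎

**Lemma 3.6.** *If $\varrho$ has compact support in $(0,\infty)$, then every ergodic GGM with integrable, mean-zero increments is a phase.*

*Proof.* The argument for (3.7) gives $E|\phi_x|=o(|x|)$. Write $\phi=h_{4n}+g$. By (G1) and ellipticity, $Eg_x^2\le C\log n$ and $E(\nabla g(b))^2\le C$. Hence the average of $|h_{4n}|$ over $\Lambda_{4n}$ has expectation $o(n)$.

For harmonic functions of uniformly elliptic conductances, the Caccioppoli and mean value inequalities (see [10]) give

$$
n^{-d}\sum_{b\in\mathbb B(\Lambda_n)}(\nabla h_{4n}(b))^2\le \frac C{n^2}\max_{\Lambda_{2n}}h_{4n}^2
\le \frac C{n^2}\Big(n^{-d}\sum_{\Lambda_{4n}}|h_{4n}|\Big)^2 .
$$

So the averages of $\eta_b^2$ over $\mathbb B(\Lambda_n)$ are tight. The ergodic theorem now forces $E\eta_b^2<\infty$. ∎

## 4. Proof of main results

### 4.1. Correlation estimates

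We use the four functions theorem of Ahlswede and Daykin [2] in the form given by Karlin and Rinott [15]. If nonnegative measurable functions on $\mathbb R^m$ satisfy

$$
f_1(y)f_2(y')\le f_3(y\vee y')f_4(y\wedge y')\qquad\text{for all }y,y',
$$

then $\int f_1\int f_2\le\int f_3\int f_4$ for any product of $\sigma$-finite measures.

We also use its standard consequences [15] for a law with a log-supermodular density with respect to a product measure. Increasing functions are positively correlated, also after conditioning on some of the coordinates. Their conditional expectations are increasing in the conditioned coordinates.

By (3.2), $D_\Lambda^{-1/2}$ is log-supermodular, as observed in [7]. We need a strict form of the resulting correlation inequality. Put $s(\kappa)=\kappa/(1+\kappa)$ and $s_b=s(\kappa_b)$.

**Lemma 4.1.** *Suppose $\varrho$ is not a point mass. Let $\gamma$ be the probability measure proportional to $\prod_b\ell_b(\kappa_b)\,\gamma_\Lambda(d\kappa)$, where each $\ell_b$ is bounded away from zero and infinity. Then $\operatorname{Cov}_\gamma(s_b,s_e)\ge0$ for all $b,e$.*

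*If, in addition, $z+\Lambda_{R+1}\subset\Lambda$ and $\sup\ell_b\le L\inf\ell_b$ for all $b\in\mathbb B(z+\Lambda_{R+1})$, then*

$$
\operatorname{Cov}_\gamma(s_b,s_e)\ge c(\varrho,d,L,R)>0,\qquad b,e\in\mathbb B(z+\Lambda_R).
$$

*Proof.* The first claim follows from log-supermodularity. For an edge of $\mathbb B(z+\Lambda_{R+1})$, the law of its conductance given all the others is within a factor $L$ of the normalized measure (3.4). Uniformly in the conditioning, it therefore has two properties.

- (a) It gives mass at most $\delta(K)$ to $I_K^{\mathrm c}$, where $\delta(K)\to0$ as $K\to\infty$.
- (b) On $I_K$ it is at least $c(K)\varrho$, with $c(K)>0$.

Here (a) follows from the comparison with $\varrho_-$ and $\varrho$. For (b), use $(a+a'\kappa)/(a+a'\kappa')\le1\vee(\kappa/\kappa')$ and (2.1). We only consider $K$ so large that $\varrho$ restricted to $I_K$ is not concentrated at one point.

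*Step 1: adjacent edges.* Let $b,b'$ be adjacent at $x\in z+\Lambda_R$, and set $g(v)=E_\gamma(s_b\mid\kappa_{b'}=v)$. The explicit density defines $g$ for all $v>0$. By (3.2),

$$
g'(v)=\operatorname{Cov}_\gamma(s_b,T\mid\kappa_{b'}=v),\qquad T=-\tfrac12\Pi^\Lambda_\kappa(b',b').
$$

Differentiation is justified by $|T|\le1/(2v)$. The function $T$ is increasing in every coordinate. Condition further on all coordinates except $\kappa_b$. The conditional means of $s_b$ and $T$ are increasing, hence positively correlated, so

$$
g'(v)\ge E_\gamma\Big(\operatorname{Cov}_\gamma\big(s_b,T\mid(\kappa_e)_{e\ne b}\big)\,\Big|\,\kappa_{b'}=v\Big).
$$

The inner covariance is always nonnegative. Let $K$ be large and $v\in I_K$. By (a), with conditional probability at least $1/2$, all conductances on $\mathbb B(x+\Lambda_1)\setminus\{b,b'\}$ lie in $I_K$. On that event, (3.2) and Lemma 3.1 bound $\partial T/\partial\kappa_b$ from below for $\kappa_b\in I_K$. Now write the inner covariance as half the mean product of differences for two independent copies of $\kappa_b$, and use (b). We obtain

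$$
g'(v)\ge c'(K)>0,\qquad v\in I_K. \tag{4.1}
$$

*Step 2: propagation.* With $b,b'$ as above, suppose $\operatorname{Cov}_\gamma(s_{b'},s_e)\ge c_1>0$. Let $k(v)=E_\gamma(s_e\mid\kappa_{b'}=v)$, which is increasing. Let $X,X'$ be independent copies of $\kappa_{b'}$. Then

$$
\begin{aligned}
\operatorname{Cov}_\gamma(s_{b'},s_e)&=\tfrac12E\big[(s(X)-s(X'))(k(X)-k(X'))\big],\\
\operatorname{Cov}_\gamma(s_b,s_e)&\ge\tfrac12E\big[(g(X)-g(X'))(k(X)-k(X'))\big].
\end{aligned}
$$

The inequality uses positive correlation given $\kappa_{b'}$. Both integrands are nonnegative. Choose $K$ large, with $\delta(K)\le c_1/2$. The event $\{X,X'\in I_K\}$ then contributes at least $c_1/2$ to the first line. Since $s$ is $1$-Lipschitz, (4.1) gives $\operatorname{Cov}_\gamma(s_b,s_e)\ge c'(K)c_1/2$.

Finally, (b) bounds $\operatorname{Var}_\gamma(s_e)$ from below. Every edge of $\mathbb B(z+\Lambda_R)$ is reached from $e$ by at most $C(d,R)$ applications of Step 2. ∎

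Fix $\lambda>0$ and define the noisy variables $Y_b=s_b+\lambda\omega_b$, where the $\omega_b$ are standard normals, independent of each other and of everything else. Let $p_n$ be the Lebesgue density of $(Y_b)_{b\in\mathbb B(\Lambda_n)}$ when $\kappa$ has law $\gamma_n$. For $b\ne e$,

$$
\partial_b\partial_e\log p_n(y)=\lambda^{-4}\operatorname{Cov}_\gamma(s_b,s_e), \tag{4.2}
$$

where $\gamma$ is as in Lemma 4.1 with $\ell_b=\exp\{(y_bs_b-s_b^2/2)/\lambda^2\}$.

Given $y,y'$, the vectors $u=(y-y')_+$ and $u'=(y'-y)_+$ have disjoint supports, and

$$
\log\frac{p_n(y\vee y')\,p_n(y\wedge y')}{p_n(y)\,p_n(y')}
=\sum_{b\ne e}u_bu'_e\int_0^1\!\!\int_0^1\partial_b\partial_e\log p_n(y\wedge y'+au+a'u')\,da\,da'. \tag{4.3}
$$

Every term on the right is nonnegative.

### 4.2. Ordering of the phases

Call $F:\mathbb R^{\mathbb B}\to[0,1]$ an *observable* if it is local, increasing and $1$-Lipschitz in the supremum norm.

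Let $\mu,\mu'$ be phases, possibly equal. Sample their extensions and noises independently, and mark all objects of the second copy with a prime. For observables $F,G$, put

$$
\bar F_x=E\big(F(\tau_xY)\mid\mathscr T\big),
$$

and define $\bar G_x,\bar F'_x,\bar G'_x$ in the same way. These fields are jointly stationary. Hence the averages

$$
A_R=\frac1{|\Lambda_R|}\sum_{x\in\Lambda_R}(\bar F_x-\bar F'_x)_+,\qquad
B_R=\frac1{|\Lambda_R|}\sum_{x\in\Lambda_R}(\bar G'_x-\bar G_x)_+
$$

converge almost surely to limits $A$ and $B$.

**Proposition 4.2 (No crossing).** *If $\varrho$ is not a point mass, then $AB=0$ almost surely.*

*Proof.* Suppose instead that $P(A>\alpha,B>\alpha)>2\beta$ for some $\alpha,\beta>0$. Call $z\in\mathbb Z^d$ *crossed* if $A_R\circ\tau_z>\alpha$ and $B_R\circ\tau_z>\alpha$. For large $R$, this has probability at least $2\beta$. We also take $R$ so large that $F$ and $G$ depend only on the edges in $\mathbb B(\Lambda_R)$.

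*Step 1: local laws of large numbers.* Call $z$ *regular for $y$* if $|y_b|\le K$ on $\mathbb B(z+\Lambda_{2R+1})$ and both averages

$$
\frac1{|\Lambda_R|}\sum_{x\in z+\Lambda_R}\mathbf 1_{\{\bar F_x>\bar F'_x\}}\big(F(\tau_xy)-\bar F_x\big),\qquad
\frac1{|\Lambda_R|}\sum_{x\in z+\Lambda_R}\mathbf 1_{\{\bar G'_x>\bar G_x\}}\big(G(\tau_xy)-\bar G_x\big) \tag{4.4}
$$

have absolute value at most $\alpha/4$. For a configuration $y'$ of the second copy, define regularity with the same indicators, but subtract $\bar F'_x$ and $\bar G'_x$.

Put $H_x=F(\tau_xY)-\bar F_x$. For $m\ge R$ and all sufficiently large $|x|$, the variable $H_x$ is determined by $\mathscr F_m$ and the noise outside $\mathbb B(\Lambda_m)$. Therefore

$$
E\big|E(H_0H_x\mid\mathscr T)\big|\le E\big|E(F(Y)\mid\mathscr F_m)-\bar F_0\big| .
$$

The right side tends to zero as $m\to\infty$, by reverse martingale convergence. The indicators in (4.4) are $\mathscr T\otimes\mathscr T'$-measurable, and the two copies are independent. Expanding the square thus shows that the first average, evaluated at $y=Y$, tends to zero in $L^2$ as $R\to\infty$. The same argument applies to $G$ and to the second copy.

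We now fix $R$, and then $K$, so that in each copy a given point fails to be regular with probability at most $\beta^2/32$.

*Step 2: two sets that are not exponentially small.* Let $\mathbb L_n$ consist of the points $z\in6R\,\mathbb Z^d$ with $z+\Lambda_{2R+1}\subset\Lambda_n$. Its cardinality $N$ is of order $n^d$.

Let $\mathcal A\subset\mathbb R^{\mathbb B(\Lambda_n)}$ be the set of $y$ for which at most $\beta N/4$ points of $\mathbb L_n$ are not regular. Define $\mathcal A'$ likewise for the second copy. These random sets are determined by $\mathscr T\otimes\mathscr T'$, and hence by $\mathscr G=\mathscr F_n\otimes\mathscr F'_n$.

Two applications of Markov's inequality give $P(Y\notin\mathcal A)\le\beta/8$ and

$$
P\big(P(Y\in\mathcal A\mid\mathscr G)<\tfrac12\big)\le\beta/4 .
$$

The same holds for $\mathcal A'$. Also, at least $\beta N$ points of $\mathbb L_n$ are crossed with probability at least $\beta$.

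By (G2), $P(Y\in\mathcal A\mid\mathscr G)\le\mathrm e^{W_n}\int_{\mathcal A}p_n$. So there is an event of probability at least $\beta/2$ on which at least $\beta N$ points are crossed and

$$
\int_{\mathcal A}p_n\int_{\mathcal A'}p_n\ge\tfrac14\mathrm e^{-W_n-W'_n}. \tag{4.5}
$$

*Step 3: the gain from uncrossing.* Work on this event, and let $y\in\mathcal A$ and $y'\in\mathcal A'$ be arbitrary. At least $\beta N/2$ points $z\in\mathbb L_n$ are crossed and regular for both $y$ and $y'$.

For each such $z$, (4.4) yields $x\in z+\Lambda_R$ with $F(\tau_xy)-F(\tau_xy')\ge\alpha/2$. As $F$ is increasing and $1$-Lipschitz, some $b\in\mathbb B(z+\Lambda_{2R})$ has $y_b-y'_b\ge\alpha/2$. Using $G$ in the same way, some $e\in\mathbb B(z+\Lambda_{2R})$ has $y'_e-y_e\ge\alpha/2$.

All configurations between $y\wedge y'$ and $y\vee y'$ are bounded by $K$ on $\mathbb B(z+\Lambda_{2R+1})$. By (4.2) and Lemma 4.1, the pair $(b,e)$ therefore contributes at least a fixed positive constant to (4.3). Different $z$ give different pairs. Consequently,

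$$
\mathrm e^{cN}p_n(y)\,p_n(y')\le p_n(y\vee y')\,p_n(y\wedge y'),\qquad y\in\mathcal A,\ y'\in\mathcal A',
$$

with $c>0$ deterministic and independent of $n$.

Apply the four functions theorem with $f_1=\mathrm e^{cN}p_n\mathbf 1_{\mathcal A}$, $f_2=p_n\mathbf 1_{\mathcal A'}$ and $f_3=f_4=p_n$. It bounds the left side of (4.5) by $\mathrm e^{-cN}$. Thus $W_n+W'_n\ge cN-\log4$ with probability at least $\beta/2$, for all large $n$. This contradicts Lemma 3.3. ∎

**Corollary 4.3.** *Let $\mu,\mu'$ be phases. Then $\tilde\mu$ is trivial on $\mathscr T$, and $\nu_\mu,\nu_{\mu'}$ are stochastically comparable. Both $\nu_\mu$ and $\mu$ are invariant under all automorphisms of $\mathbb Z^d$.*

*Proof.* If $\varrho$ is a point mass, everything follows from Lemma 3.5. Assume it is not. Every continuous increasing function on $[0,1]^{\mathbb B}$ is a uniform limit of local, Lipschitz, increasing functions. So observables determine both the law of $s=(s_b)$ and the stochastic order.

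First take $\mu'=\mu$ and $G=F$. Then $A-B$ is the limit of the averages of $\bar F_x-\bar F'_x$, which is zero because each copy is ergodic. Proposition 4.2 gives $A=B=0$, whence

$$
E|\bar F_0-\bar F'_0|=E(A+B)=0 .
$$

Since $\bar F_0$ and $\bar F_0'$ are independent, $\bar F_0$ is constant. Letting $\lambda\downarrow0$ shows that $E(F(s)\mid\mathscr T)$ is constant for every observable $F$. Hence $\kappa$ is independent of $\mathscr T$. By Lemma 3.5, so is $(\eta,\kappa)$, and $\mathscr T$ is trivial.

For general $\mu,\mu'$, the conditional expectations in Proposition 4.2 are now constants. Letting $\lambda\downarrow0$ gives

$$
\big(EF(s)-EF(s')\big)_+\,\big(EG(s')-EG(s)\big)_+=0
$$

for all observables $F,G$. If $\nu_\mu\not\preceq\nu_{\mu'}$, the first factor is positive for some $F$. The second then vanishes for every $G$, so $\nu_{\mu'}\preceq\nu_\mu$.

Finally, let $S$ be an automorphism fixing the origin, and let $k$ be its order. Then $S\mu$ is a phase with conductance law $S\nu_\mu$. Suppose, say, that $\nu_\mu\preceq S\nu_\mu$. Iterating,

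$$
\nu_\mu\preceq S\nu_\mu\preceq\dots\preceq S^k\nu_\mu=\nu_\mu .
$$

So $S\nu_\mu=\nu_\mu$, and $S\mu=\mu$ by Lemma 3.5. ∎

### 4.3. Scaling limit

We write $\partial g$ for the gradient of a function on $\mathbb R^d$. A *discretization* of $\mathbf f\in C_0^\infty(\mathbb R^d;\mathbb R^d)$ is a family of deterministic edge fields $\theta_\varepsilon$, supported within distance $O(1/\varepsilon)$ of the origin, such that uniformly in $x$,

$$
\theta_\varepsilon(x,x+\hat e_k)=\varepsilon^{d/2}\big(\mathbf f_k(\varepsilon x)+O(\varepsilon)\big).
$$

The next two propositions are proved in Section 5.

**Proposition 4.4.** *For every phase $\mu$ there is a symmetric positive definite matrix $\mathfrak q_\mu$ such that, for every $\mathbf f$ and every discretization, $\nu_\mu$-almost surely*

$$
\lim_{\varepsilon\downarrow0}\langle\theta_\varepsilon,\Pi_\kappa\theta_\varepsilon\rangle
=\sup_{g\in C_0^\infty}\int\big(2\,\mathbf f\cdot\partial g-\partial g\cdot\mathfrak q_\mu\partial g\big). \tag{4.6}
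$$

With the unitary Fourier transform, the right side is $\int|k\cdot\hat{\mathbf f}(k)|^2/(k\cdot\mathfrak q_\mu k)\,dk$. Thus (4.6) determines the matrix.

**Proposition 4.5.** *If $\mu\ne\mu'$ are phases and $\nu_\mu\preceq\nu_{\mu'}$, then $\operatorname{tr}\mathfrak q_\mu<\operatorname{tr}\mathfrak q_{\mu'}$.*

*Proof of Theorems 2.2 and 2.3.* Existence is Lemma 3.2, and Theorem 2.3(1) is contained in Corollary 4.3.

Signed permutations of the coordinates preserve $\nu_\mu$ and map discretizations to discretizations. By (4.6), they preserve $\mathfrak q_\mu$. Hence $\mathfrak q_\mu=q(\mu)\,\mathrm{Id}$ for some $q(\mu)>0$.

A test function of integral zero can be written as $f=\operatorname{div}\mathbf f$ with $\mathbf f\in C_0^\infty(\mathbb R^d;\mathbb R^d)$. For $b=(x,y)$, let $\theta_\varepsilon(b)$ be $\varepsilon^{1-d/2}$ times the flux of $\mathbf f$ from the cube $\varepsilon(x+[0,1]^d)$ into the cube $\varepsilon(y+[0,1]^d)$. This is a discretization, and $\phi_\varepsilon(f)=-\langle\theta_\varepsilon,\eta\rangle$. By Lemma 3.5,

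$$
E_\mu\mathrm e^{\mathrm i\phi_\varepsilon(f)}=E_{\tilde\mu}\,\mathrm e^{-\langle\theta_\varepsilon,\Pi_\kappa\theta_\varepsilon\rangle/2}.
$$

The right side of (4.6) equals $(f,(-\Delta)^{-1}f)/q(\mu)$, so bounded convergence gives (2.4).

The conductance laws are totally ordered by Corollary 4.3, and $q$ is strictly increasing along this order by Proposition 4.5. This proves injectivity and the equivalence in Theorem 2.3(2). For the last assertion, couple the conductances so that $\kappa\le\kappa'$. Then $\Pi_\kappa-\Pi_{\kappa'}$ is positive semidefinite, and the claim follows from Lemma 3.5 and Jensen's inequality. ∎

The space $\mathcal H$ of [5] is the completion of $\Delta C_0^\infty$ in the norm given by $\|f\|_{\mathcal H}^2=(f,f)+(f,(-\Delta)^{-1}f)$. The bound in (3.1) remains true when $\theta$ on its right side is replaced by any field with the same divergence. Choose the field of least $\ell^2$-norm and use $E\kappa_b^{-1}\le C_\varrho$. This bounds $E\phi_\varepsilon(f)^2$ by $C_\varrho$ times its value for unit conductances. For $\varepsilon\le1$, that value is at most $C\|f\|_{\mathcal H}^2$ by [5, proof of Lemma 2.2]. So (2.4) extends to $\mathcal H$ by approximation.

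## 5. Potential theory for the conductances

### 5.1. Homogenization

We use the classical method of correctors and oscillating test functions [14]. Large conductances are controlled by subcritical percolation, an idea used in [3].

Work on any ergodic probability space carrying stationary conductances $\kappa$ with $E\kappa_b^{-1}<\infty$ and a stationary edge set $O$. Assume that $O\supset\{b:\kappa_b>M\}$ for a constant $M$, and that the diameter of the $O$-cluster of the origin has all moments. For a phase, Corollary 3.4 and path counting allow $O=\{b:\kappa_b>M\}$ as soon as $\varrho((M,\infty))<1/(2d)$.

Let $\pi(x)\in\mathbb R^d$ be the barycenter of the $O$-cluster of $x$, and put $\xi=\nabla\pi$. Then $\xi$ is stationary, has all moments, vanishes on $O$, and satisfies $E\xi(0,\hat e_k)=\hat e_k$. By the Borel–Cantelli lemma, $|\pi(x)-x|=O(1+|x|^{1/2})$ almost surely.

For stationary edge fields, define

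$$
(v,v')_\kappa=\sum_{k=1}^dE\big[\kappa_{0,\hat e_k}\,v(0,\hat e_k)\,v'(0,\hat e_k)\big].
$$

Let $L^2_\nabla(\kappa)$ be the closure of the fields $\nabla\psi$ of finite norm, with $\psi$ bounded and stationary. Let $w_i$ be the element of least norm in $\xi_i+L^2_\nabla(\kappa)$. Put $w=(w_1,\dots,w_d)$ and

$$
\mathfrak q_{ij}=(w_i,w_j)_\kappa=(w_i,\xi_j)_\kappa .
$$

Since $E\kappa_b^{-1}<\infty$, norm convergence implies convergence in $L^1$. Hence $Ew(0,\hat e_k)=\hat e_k$, and $\mathfrak q$ is positive definite.

The field $\kappa w_i$ is divergence free. To see this, let $\psi(x)$ be the sign of its divergence at $x$ if all conductances at $x$ are at most $L$, and zero otherwise. Then use $(w_i,\nabla\psi)_\kappa=0$ and stationarity, and let $L\to\infty$.

We apply the ergodic theorem in the following form. If $X$ is stationary and integrable, then almost surely

$$
\int v_\varepsilon(z)\,X(\lfloor z/\varepsilon\rfloor)\,dz\to E[X(0)]\int v \tag{5.1}
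$$

for every sequence $v_\varepsilon$ that is uniformly bounded, is supported in a fixed bounded set, and converges to $v$ in measure. This follows from convergence on cubes and truncation of $X$.

**Lemma 5.1.** *Almost surely, the following holds. Let $U$ be an open cube, and suppose that $v_\varepsilon=\varepsilon^{1-d/2}u_\varepsilon(\lfloor\cdot/\varepsilon\rfloor)$ converges in $L^1_{\mathrm{loc}}(U)$ to $v\in H^1(U)$ along a sequence $\varepsilon\downarrow0$. Then*

$$
\liminf\sum_{b\subset\varepsilon^{-1}U}\kappa_b(\nabla u_\varepsilon(b))^2\ge\int_U\partial v\cdot\mathfrak q\,\partial v .
$$

*Proof.* Truncation decreases the energy. By monotone convergence on the right side, we may thus assume that the $v_\varepsilon$ are uniformly bounded.

Take $\Phi\in C_0^\infty(U;\mathbb R^d)$ and put $\zeta(x)=\Phi(\varepsilon\pi(x))$. For $b=(x,y)$,

$$
\kappa_b(\nabla u_\varepsilon(b))^2\ge2\varepsilon^{d/2}\kappa_b\big(\zeta(x)\cdot w(b)\big)\nabla u_\varepsilon(b)-\varepsilon^d\kappa_b\big(\zeta(x)\cdot w(b)\big)^2 .
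$$

By (5.1), the last terms sum to $-\int\Phi\cdot\mathfrak q\Phi+o(1)$. As $\kappa w_i$ is divergence free, $\sum_b\kappa_bw_i(b)\nabla(\zeta_iu_\varepsilon)(b)=0$. So the first terms sum to

$$
-2\varepsilon^{d/2}\sum_{b=(x,y)}u_\varepsilon(y)\,\kappa_b\,w(b)\cdot\nabla\zeta(b).
$$

Here $\nabla\zeta_i(b)=\varepsilon\sum_j(\partial_j\Phi_i(\varepsilon y)+o(1))\,\xi_j(b)$ uniformly. By (5.1), the sum tends to

$$
-2\int v\sum_{i,j}\mathfrak q_{ij}\partial_j\Phi_i=2\int\Phi\cdot\mathfrak q\,\partial v .
$$

Now let $\Phi\to\partial v$ in $L^2(U)$. ∎

*Proof of Proposition 4.4.* We prove (4.6) with the matrix $\mathfrak q$, in the generality of this subsection.

*Lower bound.* Let $g\in C_0^\infty$. Let $\psi=(\psi_1,\dots,\psi_d)$ be bounded and stationary, with each $\nabla\psi_i$ of finite norm. Set

$$
u_\varepsilon(x)=\varepsilon^{d/2}\big[\varepsilon^{-1}g(\varepsilon\pi(x))+\psi(x)\cdot\partial g(\varepsilon\pi(x))\big]. \tag{5.2}
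$$

This function is supported in $|x|=O(1/\varepsilon)$. For $b=(x,y)$, Taylor's formula gives

$$
\varepsilon^{-d/2}\nabla u_\varepsilon(b)=\partial g(\varepsilon\pi(x))\cdot(\xi+\nabla\psi)(b)+O(\varepsilon)\big(|\xi(b)|+|\xi(b)|^2\big).
$$

The error vanishes wherever $\kappa_b>M$. By (5.1), $\langle\theta_\varepsilon,\nabla u_\varepsilon\rangle\to\int\mathbf f\cdot\partial g$ and

$$
\sum_b\kappa_b(\nabla u_\varepsilon(b))^2\to\sum_{i,j}(\xi_i+\nabla\psi_i,\ \xi_j+\nabla\psi_j)_\kappa\int\partial_ig\,\partial_jg . \tag{5.3}
$$

Insert $u_\varepsilon$ in (3.1), and let $\xi+\nabla\psi\to w$ along a sequence. This gives the lower bound.

*Upper bound.* Take finitely supported $u_\varepsilon$ whose values in (3.1) are nonnegative and within $\varepsilon$ of $\langle\theta_\varepsilon,\Pi_\kappa\theta_\varepsilon\rangle$. Their energies are at most $4\sum_b\theta_\varepsilon(b)^2/\kappa_b$, which stays bounded. For continuous, compactly supported $\Phi$, the Cauchy–Schwarz inequality and (5.1) then give

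$$
\limsup_{\varepsilon\downarrow0}\ \varepsilon^{d/2}\sum_{x,k}|\Phi_k(\varepsilon x)|\,|\nabla u_\varepsilon(x,x+\hat e_k)|\le C\|\Phi\|_{L^2}.
$$

After subtracting constants, the functions $v_\varepsilon$ of Lemma 5.1 are therefore locally bounded in $BV$. Along a subsequence realizing the upper limit, they converge in $L^1_{\mathrm{loc}}$ to some $v$. The same estimate shows that $\partial v\in L^2(\mathbb R^d)$ and that $\langle\theta_\varepsilon,\nabla u_\varepsilon\rangle\to\int\mathbf f\cdot\partial v$. Lemma 5.1 with $U\uparrow\mathbb R^d$ yields

$$
\limsup_{\varepsilon\downarrow0}\langle\theta_\varepsilon,\Pi_\kappa\theta_\varepsilon\rangle\le\int\big(2\,\mathbf f\cdot\partial v-\partial v\cdot\mathfrak q\,\partial v\big).
$$

Since $\partial v$ is an $L^2$-limit of gradients of $C_0^\infty$ functions, this is the upper bound. ∎

### 5.2. Strict monotonicity of the stiffness

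Raising conductances on edges where $w=0$ does not change $\mathfrak q$. We must exclude the possibility that two phases differ only on such edges.

Let $r(b)$ be the least number of adjacency steps from $b$ to an edge $e$ with $w(e)\ne0$. It is almost surely finite, by ergodicity and because $w$ has nonzero mean.

**Lemma 5.2.** *The variable $r(b)$ is almost surely a function of $(\kappa_e)_{e\ne b}$.*

*Proof.* We first show that, for each $i$, there are deterministic, finitely supported fields $\theta^{(n)}$ such that

$$
\Pi_\kappa\theta^{(n)}(e)\to w_i(e)\quad\text{in probability, for every }e. \tag{5.4}
$$

Choose $g\in C_0^\infty$ with $g(z)=z_i$ on $[-2,2]^d$, and let $\theta_\varepsilon$ discretize $\mathbf f=\mathfrak q\,\partial g$. For finitely supported $u$,

$$
\sum_e\kappa_e\big(\Pi_\kappa\theta_\varepsilon(e)-\nabla u(e)\big)^2
\le\langle\theta_\varepsilon,\Pi_\kappa\theta_\varepsilon\rangle-2\langle\theta_\varepsilon,\nabla u\rangle+\sum_e\kappa_e(\nabla u(e))^2 .
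$$

Indeed, equality holds with $\Pi^\Lambda_\kappa$ in large boxes, and Fatou's lemma applies.

Take $u$ from (5.2). By (4.6) and (5.3), the limit of the right side is arbitrarily small when $\xi+\nabla\psi$ is close to $w$. On $\mathbb B(\Lambda_{1/\varepsilon})$ we have $\varepsilon^{-d/2}\nabla u=\xi_i+\nabla\psi_i$ for small $\varepsilon$. Consequently,

$$
\varepsilon^d\sum_{e\in\mathbb B(\Lambda_{1/\varepsilon})}\kappa_e\big(\varepsilon^{-d/2}\Pi_\kappa\theta_\varepsilon(e)-w_i(e)\big)^2\to0\quad\text{almost surely.}
$$

Truncate each summand at $1$ and take expectations. By averaging, every finite set of edges has deterministic translates, depending on $\varepsilon$, on which these expectations tend to zero. Shifting $\varepsilon^{-d/2}\theta_\varepsilon$ back and taking a diagonal sequence proves (5.4). In particular, $w$ is a function of $\kappa$.

Now obtain $\hat\kappa$ by resampling $\kappa_b$ independently from its conditional law given the other conductances. Let $\hat w$ and $\hat r$ be the corresponding fields. Since $\hat\kappa$ has the law of $\kappa$, (3.3) and (5.4) give

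$$
\hat w(e)=w(e)-(\hat\kappa_b-\kappa_b)\,\Pi_{\hat\kappa}(e,b)\,w(b).
$$

The same identity holds with the roles reversed. If $w(b)=0$ or $\hat w(b)=0$, it follows that $w=\hat w$. Otherwise $r(b)=\hat r(b)=0$. In either case $r(b)=\hat r(b)$, so $r(b)$ is conditionally constant. ∎

*Proof of Proposition 4.5.* As there are two distinct phases, Lemma 3.5 shows that $\varrho$ is not a point mass.

Take a coupling of $\nu_\mu$ and $\nu_{\mu'}$ with $\kappa\le\kappa'$. Averaging over shifts and passing to an ergodic component, we may assume that it is stationary and ergodic. The marginals are unchanged because they are ergodic.

Apply Section 5.1 on this space to both fields, with the common set $O=\{b:\kappa'_b>M\}$. Since (4.6) determines the matrix, we obtain $\mathfrak q_\mu$ and $\mathfrak q_{\mu'}$. We have $L^2_\nabla(\kappa')\subset L^2_\nabla(\kappa)$, and hence

$$
(w_i,w_i)_\kappa\le(w'_i,w'_i)_\kappa\le(w'_i,w'_i)_{\kappa'} .
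$$

So $\operatorname{tr}\mathfrak q_\mu\le\operatorname{tr}\mathfrak q_{\mu'}$. Suppose that equality holds. Uniqueness of the minimizer gives $w=w'$, and therefore $r=r'$. Equality in the second inequality gives the case $n=0$ of the following statement:

$$
\text{almost surely, }\kappa_b=\kappa'_b\text{ for every }b\text{ with }r(b)=n. \tag{5.5}
$$

We prove (5.5) for all $n$ by induction. Let $\vartheta(\eta_b)$ be the mean of $s(\kappa)$ under (2.3). It is strictly decreasing in $|\eta_b|$. So $\Theta(v)=E\vartheta(\sqrt v\,\omega)$, with $\omega$ standard normal, is strictly decreasing in $v$.

Assume (5.5) for $n$, and fix $b$. By Lemma 5.2, the event $\mathcal R=\{r(b)=n\}$ is determined by $(\kappa_e)_{e\ne b}$. Under $\tilde\mu$, use (2.3) and then Lemma 3.5 to get

$$
E[s(\kappa_b);\mathcal R]=E[\vartheta(\eta_b);\mathcal R]=E[\Theta(\Pi_\kappa(b,b));\mathcal R].
$$

Because $r=r'$, the same event is also determined by $(\kappa'_e)_{e\ne b}$, and the identity holds for $\kappa'$ too. The two left sides agree by (5.5). Since $\Pi_{\kappa'}(b,b)\le\Pi_\kappa(b,b)$, these two variances must be equal almost surely on $\mathcal R$.

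On the other hand, suppose $\kappa'_e>\kappa_e$ for an edge $e$ adjacent to $b$. Raise $\kappa_e$ first, and then the remaining conductances. By (3.2) and Lemma 3.1, whose bound is uniform in the box, this gives $\Pi_{\kappa'}(b,b)<\Pi_\kappa(b,b)$. So on $\mathcal R$ the two fields agree on every edge adjacent to $b$. Each edge with $r=n+1$ is adjacent to one with $r=n$, which completes the induction.

As $r$ is finite, $\kappa=\kappa'$ almost surely. Lemma 3.5 then gives $\mu=\mu'$, a contradiction. ∎

### 5.3. Surface tension

*Proof of Theorem 2.4.* The conductances are now uniformly elliptic, so we take $O=\varnothing$ and $\pi(x)=x$. Let $q_0$ be the infimum of $q$ over the phases. It is positive by ellipticity. Write $\mathcal E_n(\kappa,t)$ for the minimal energy with boundary values $t\cdot x$. Gaussian integration gives

$$
\sigma_n(t)=-|\Lambda_n|^{-1}\log\int\mathrm e^{-\mathcal E_n(\kappa,t)/2}\,\gamma_n(d\kappa).
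$$

*Upper bound.* Let $\mu$ be a phase. The trial functions $t\cdot(x+\psi(x)\mathbf 1_{\Lambda_n}(x))$, with $\xi+\nabla\psi$ close to $w$, show that $\nu_\mu$-almost surely

$$
\limsup_{n\to\infty}\frac{\mathcal E_n(\kappa,t)}{|\Lambda_n|}\le q(\mu)|t|^2 .
$$

By Corollary 3.4, $\limsup_n\sigma_n(t)\le\frac12q(\mu)|t|^2$. Thus $\sigma(t)\le\frac12q_0|t|^2$.

*Lower bound.* Let $q_*=\liminf_{t\to0}2\sigma(t)/|t|^2$, so that $q_*\le q_0$. Choose $t_j\to0$ and $n_j\to\infty$ such that

$$
2\sigma_{n_j}(t_j)/|t_j|^2\to q_*,\qquad t_j/|t_j|\to a .
$$

Consider the extended measure in $\Lambda_{n_j}$ with boundary values $t_j\cdot x$. Write its conditional mean given $\kappa$ as $|t_j|u_j$. The energy of $u_j$ is at most $C|\Lambda_{n_j}|$ for every $\kappa$. By the entropy inequality that gave (3.6), its expectation is at most $(q_*+o(1))|\Lambda_{n_j}|$.

Average this measure over the shifts by $\Lambda_{n_j}$, and pass to a subsequential limit. As in Lemma 3.2, and by continuity of (2.3), the limit is the extension of a translation-invariant GGM. The gradients of the conditional means vanish in averaged mean square. So, by (3.1), this GGM satisfies the hypothesis of Lemma 3.2. It is therefore a mixture $\int\mu\,m(d\mu)$ of phases.

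For $p\in\mathbb R^d$, let $p_b=p_k$ when $b$ is parallel to $\hat e_k$, and set

$$
J_R(\kappa)=\frac1{|\Lambda_R|}\max_u\sum_{b\subset\Lambda_R}\big\{2p_b\nabla u(b)-\kappa_b(\nabla u(b))^2\big\}.
$$

This is a continuous local function, bounded uniformly in $R$. The maximizers, rescaled to $(-1,1)^d$, have discrete gradients bounded in $L^2$. Compactness and Lemma 5.1 thus give, for every phase,

$$
\limsup_{R\to\infty}J_R\le|p|^2/q(\mu)\qquad\nu_\mu\text{-almost surely.}
$$

Use $u_j$ as a competitor in every translate of $\Lambda_R$ contained in $\Lambda_{n_j}$, and sum. Each edge is counted at most $2R(2R+1)^{d-1}$ times, with equality outside a boundary layer of width $O(R)$. By Cauchy–Schwarz, that layer contributes $o(|\Lambda_{n_j}|)$ to the linear terms. By telescoping,

$$
\sum_{b\in\mathbb B(\Lambda_{n_j})}p_b\nabla u_j(b)=(p\cdot a+o(1))\,|\Lambda_{n_j}| .
$$

Taking expectations and letting $j\to\infty$ gives

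$$
2p\cdot a-q_*\le\frac{2R+1}{2R}\int E_{\nu_\mu}J_R\ m(d\mu).
$$

Let $R\to\infty$, using Fatou's lemma, and optimize over $p$. We obtain

$$
q_0\ge q_*\ge\Big(\int q(\mu)^{-1}m(d\mu)\Big)^{-1}\ge q_0 .
$$

Hence $q_*=q_0$, and $m$-almost every phase has stiffness $q_0$. ∎

## 6. Discussion and open problems

We have not resolved the problem of nonzero tilt raised in [5, Section 6]. There $W_n$ is of the order of the volume, so the factor $\mathrm e^{-\mathcal E_\Lambda/2}$ must be kept in the reference measure. Its logarithm has mixed derivatives

$$
\nabla h_\Lambda(b)\,\Pi^\Lambda_\kappa(b,e)\,\nabla h_\Lambda(e),
$$

which have no definite sign. The argument of Section 4 therefore does not apply.

The Gaussian structure enters the ordering argument through the square in (3.2). For the potentials of [8] that are not Gaussian mixtures, we know of no substitute for this identity. Whether their zero-tilt limits are always isotropic remains open.

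Finally, Theorem 2.2 identifies the phases with a set of positive real numbers. By [4], this set can have more than one point. We do not know whether it is always finite under (2.1).
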